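\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Decomposition rank and unbounded traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns the gap between nuclear dimension and decomposition rank. Finite decomposition rank forces a $C^*$-algebra to be strongly quasidiagonal and the tracial states on its quotients to be quasidiagonal. We show that these conditions together with finite nuclear dimension do not imply finite decomposition rank, which answers a question going back to Winter and Zacharias. The new obstruction is a Fredholm index measured by an unbounded trace.

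Our first counterexample has nuclear dimension one and real rank zero, absorbs the Jiang--Su algebra, and has a faithful tracial state on every non-zero quotient. Our second is the crossed product of a $\Z^2$-subshift. We also prove that for unital extensions of real rank zero A$\T$ algebras by simple AF algebras, the new obstruction is the only one.
\end{abstract}

\maketitle

\section{Introduction}

Decomposition rank \cite{KW} and nuclear dimension \cite{WZ} are two versions of covering dimension for nuclear $C^*$-algebras. The definitions are almost the same, but the Toeplitz and Cuntz algebras have finite nuclear dimension, while algebras of finite decomposition rank are finite in a very strong sense. We show that the known finiteness conditions do not account for the difference, and we identify a further one.

Here are the two notions. We abbreviate `completely positive and contractive' to c.p.c., and recall that a c.p.c.\ map has \emph{order zero} if it preserves orthogonality of positive elements.

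\begin{defi}
A $C^*$-algebra $A$ has \emph{nuclear dimension at most $n$} if for every finite $\mathcal F\subseteq A$ and $\eps>0$ there are a finite dimensional $C^*$-algebra $F=F_0\oplus\cdots\oplus F_n$, a c.p.c.\ map $\psi:A\to F$, and a completely positive map $\phi:F\to A$ that is c.p.c.\ of order zero on each \emph{colour} $F_i$, such that $\|\phi\psi(x)-x\|<\eps$ for $x\in\mathcal F$. If $\phi$ can always be chosen contractive, $A$ has \emph{decomposition rank at most $n$}.
\end{defi}

The relevant finiteness conditions are forms of quasidiagonality.

\begin{defi}
A separable unital $C^*$-algebra $A$ is \emph{quasidiagonal} if there are unital completely positive maps $\psi_j:A\to M_{k_j}$ that are asymptotically multiplicative and asymptotically isometric in norm. A tracial state is \emph{quasidiagonal} if it is the pointwise limit of $\mathrm{tr}\circ\psi_j$ for some asymptotically multiplicative sequence of such maps. The algebra is \emph{strongly quasidiagonal} if the image of every representation is a quasidiagonal set of operators.
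\end{defi}

Finite decomposition rank passes to quotients. It implies strong quasidiagonality \cite[Theorem 5.3]{KW} and quasidiagonality of all tracial states \cite[Proposition 8.5]{BBSTWW}. Winter and Zacharias asked whether a lack of finiteness is the only thing separating their notion from decomposition rank \cite[Section 9]{WZ}; see \cite{STW} for a recent survey of this area. Once the necessary conditions just listed are imposed, the question takes the following form.

\begin{question}\label{q}
Let $A$ be a separable unital $C^*$-algebra of finite nuclear dimension. Suppose that $A$ is strongly quasidiagonal, and that every tracial state on every quotient of $A$ is quasidiagonal. Must $A$ have finite decomposition rank?
\end{question}

For simple algebras the answer is yes, by \cite{Wi} and \cite{CETWW}. There is also positive evidence beyond simplicity. Approximately subhomogeneous algebras that absorb the Jiang--Su algebra $\mathcal Z$ have finite decomposition rank \cite{ENST}. For uniform Roe algebras, Li and Willett proved that strong quasidiagonality and finite decomposition rank are equivalent \cite[Theorem 2.2]{LW}. On the nuclear dimension side, a recent preprint \cite{OAI} (not used here) shows that $A\otimes\mathcal Z$ has nuclear dimension at most one for every separable nuclear $A$. The earlier examples we know with finite nuclear dimension and infinite decomposition rank, such as those in \cite[Remark 2.6]{LW}, all fail to be strongly quasidiagonal.

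We show that the answer to Question \ref{q} is no. The starting point is the key construction of \cite[Section 2]{LW}. If a metric space contains longer and longer segments, the shift along them is a partial isometry whose two defect projections live at opposite ends. Li and Willett use this twice. The defects are inequivalent, so cancellation fails. In a quotient that sees only one end the shift becomes a proper isometry, so the decomposition rank is infinite. Our observation is that an unbounded trace can also see one end only, even when no quotient does.

\begin{defi}
An \emph{extended trace} on $A$ is a lower semicontinuous, additive, positively homogeneous map $\tau:A_+\to[0,\infty]$ with $\tau(x^*x)=\tau(xx^*)$ for all $x\in A$. We do not require it to be finite on a dense set.
\end{defi}

The obstruction, proved in Section \ref{obs sec}, is as follows.

\begin{thm}\label{intro obs}
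If $A$ is unital and has finite decomposition rank, then
$$\tau(1-v^*v)=\tau(1-vv^*)$$
for every contraction $v\in A$ and every extended trace $\tau$ on $A$.
\end{thm}

For bounded traces this identity is trivial. For traces with values in $\{0,\infty\}$ it gives back the finiteness of quotients. In Section \ref{rr0 sec} we violate it with a trace of neither kind.

\begin{thm}
There is a separable unital $\mathcal Z$-stable $C^*$-algebra of real rank zero and nuclear dimension one that satisfies the UCT and all the hypotheses of Question \ref{q}, and has infinite decomposition rank. Each of its non-zero quotients has a faithful tracial state and embeds in a simple AF algebra.
\end{thm}

This example is an extension of a Bunce--Deddens algebra by a simple AF algebra. In Section \ref{k sec} we determine exactly which extensions of this type have finite decomposition rank.

\begin{thm}
Let $A$ be separable and unital, with a simple AF ideal $I$ such that $A/I$ is an A$\T$ algebra of real rank zero. Then $A$ has finite decomposition rank if and only if every densely finite extended trace on $I$ annihilates the image of the index map $K_1(A/I)\to K_0(I)$.
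\end{thm}

Section \ref{z2 sec} shows that the same behaviour occurs in symbolic dynamics.

\begin{thm}
There is a subshift $X\subseteq\{0,1\}^{\Z^2}$ such that $C(X)\rtimes\Z^2$ satisfies all the hypotheses of Question \ref{q} and has infinite decomposition rank.
\end{thm}

\section{Consequences of finite decomposition rank}\label{obs sec}

In this section we prove Theorem \ref{intro obs} under a weaker hypothesis. Say that $A$ has \emph{locally finite decomposition rank} if each finite subset of $A$ can be approximated arbitrarily well from within $C^*$-subalgebras of finite decomposition rank. Approximately subhomogeneous algebras have this property \cite{NW}.

\begin{thm}\label{obs}
Let $A$ be a unital $C^*$-algebra with locally finite decomposition rank. Then $\tau(1-v^*v)=\tau(1-vv^*)$ for every contraction $v\in A$ and every extended trace $\tau$ on $A$.
\end{thm}

The closest earlier result is \cite[Proposition 5.1]{KW}, whose argument rules out proper isometries. The difficulty with an unbounded trace is that an error of small norm can have infinite trace. We therefore cut off the errors one colour at a time, using two standard facts; see \cite{ERS} for background.

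\begin{lem}\label{cut}
Let $\tau$ be an extended trace on $A$ and let $\eps>0$.
\begin{enumerate}
\item If $c,d\in A_+$ and $\|c-d\|<\eps$, then $\tau((c-\eps)_+)\leq\tau(d)$.
\item For every $x\in A$ we have $\tau((x^*x-\eps)_+)=\tau((xx^*-\eps)_+)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), \cite[Lemma 2.2]{KR} gives a contraction $x$ with $(c-\eps)_+=xdx^*$, and $\tau(xdx^*)=\tau(d^{1/2}x^*xd^{1/2})\leq\tau(d)$. For (2), choose a continuous $g\geq0$ with $tg(t)^2=(t-\eps)_+$, and apply the trace property to $xg(x^*x)$.
\end{proof}

The next lemma is a form of the multiplicative domain argument of \cite{KW}. It depends on $\phi$ being contractive, and has no analogue for nuclear dimension.

\begin{lem}\label{mult}
Let $A$ be unital with decomposition rank at most $n$, let $v\in A$ be a contraction, and put $a=1-v^*v$ and $b=1-vv^*$. For each $\eps>0$ there is an $(n+1)$-coloured approximation $(F,\psi,\phi)$, with $\phi$ contractive, such that the elements $y=\psi(v)$, $a'=1-y^*y$ and $b'=1-yy^*$ of $F$ satisfy
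$$
\|\phi(a')-a\|<\eps\quad\text{and}\quad\|\phi(b'z)-b^{1/2}\phi(z)b^{1/2}\|<\eps
$$
for every central projection $z\in F$.
\end{lem}

\begin{proof}
Take an approximation to within $\eta$ on $\{1,v,v^*v,vv^*\}$. As $\phi\psi(1)\leq\phi(1)\leq1$, we have $\|\phi(1)-1\|<\eta$. The Schwarz inequality gives
$$
\phi(y)^*\phi(y)\leq\phi(y^*y)\leq\phi\psi(v^*v).
$$
The outer terms are within $2\eta$ and $\eta$ of $v^*v$ respectively. This proves the first estimate for small $\eta$, and shows that $\|\phi(y^*y)-\phi(y)^*\phi(y)\|\leq3\eta$.

Write $\phi=V^*\sigma(\cdot)V$ with $\sigma$ a representation and $\|V\|\leq1$. For any $z\in F$,
$$
\phi(y^*z)-\phi(y)^*\phi(z)=V^*\sigma(y)^*(1-VV^*)\sigma(z)V,
$$
which has norm at most $\sqrt{3\eta}\,\|z\|$. The same reasoning applies with $y^*$ in place of $y$. Hence, with $\delta=\eta+\sqrt{3\eta}$,
$$
\|\phi(y^*z)-v^*\phi(z)\|\leq\delta\|z\|,\qquad\|\phi(yz)-v\phi(z)\|\leq\delta\|z\|.
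$$
Iterate these estimates and approximate $(1-t)^{1/2}$ uniformly on $[0,1]$ by polynomials. It follows that $\|\phi(b'^{1/2}z)-b^{1/2}\phi(z)\|<\eps/2$ for all contractions $z\in F$, once $\eta$ is small enough. Applying this and its adjoint to $b'z=b'^{1/2}zb'^{1/2}$, for $z$ a central projection, gives the second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Put $a=1-v^*v$ and $b=1-vv^*$. By symmetry it is enough to prove $\tau(a)\leq\tau(b)$.

Suppose first that $A$ has decomposition rank at most $n$. Fix $\eps>0$ and take the data of Lemma \ref{mult}. Let $1_i$ be the unit of $F_i$, and put
$$
h_i=\phi(1_i),\qquad c_i=\phi(a'1_i),\qquad d_i=\phi(b'1_i).
$$
As $F$ is finite dimensional, $y=w|y|$ for a unitary $w\in F$, and so $wa'w^*=b'$. By the structure theorem for order zero maps \cite{WZ0}, $\phi|_{F_i}=h_i\pi_i(\cdot)$ for a $*$-homomorphism $\pi_i:F_i\to A^{**}$ whose image commutes with $h_i$. The element $x_i=h_i^{1/2}\pi_i(wa'^{1/2}1_i)$ lies in $A$, since $h_i^{1/2}$ is a limit of polynomials in $h_i$ without constant term. It satisfies $x_i^*x_i=c_i$ and $x_ix_i^*=d_i$.

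We have $\sum_ic_i=\phi(a')$, so $\|a-\sum_i(c_i-\eps)_+\|<(n+2)\eps$. Also $\|d_i-b^{1/2}h_ib^{1/2}\|<\eps$. Using parts (1), (2) and (1) of Lemma \ref{cut} in turn,
\begin{align*}
\tau\big((a-(n+2)\eps)_+\big)&\leq\sum_{i=0}^n\tau((c_i-\eps)_+)=\sum_{i=0}^n\tau((d_i-\eps)_+)\\
&\leq\sum_{i=0}^n\tau(b^{1/2}h_ib^{1/2})=\tau(b^{1/2}\phi(1)b^{1/2})\leq\tau(b).
\end{align*}
Letting $\eps\to0$ with $n$ fixed, lower semicontinuity gives $\tau(a)\leq\tau(b)$.

For the general case fix $\eps\in(0,1)$. Adjoining a unit preserves finite decomposition rank, so there are a subalgebra $C\ni1$ of finite decomposition rank and a contraction $x\in C$ with $\|x-v\|<\eps/2$. Put $x'=xg(x^*x)$, where $g(t)=\max\{t,1-\eps\}^{-1/2}$. This is a contraction in $C$ with
$$
(1-\eps)(1-x'^*x')=(1-x^*x-\eps)_+,\qquad(1-\eps)(1-x'x'^*)=(1-xx^*-\eps)_+.
$$
The first case, applied to $C$, and Lemma \ref{cut}(1) now give
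$$
\tau((a-2\eps)_+)\leq\tau((1-x^*x-\eps)_+)=\tau((1-xx^*-\eps)_+)\leq\tau(b).
$$
Let $\eps\to0$ again.
\end{proof}

\begin{rem}
Each ideal $J$ defines an extended trace, equal to $0$ on $J_+$ and to $\infty$ elsewhere. For these traces the theorem says that $1-v^*v$ and $1-vv^*$ generate the same ideal. This is the obstruction met by the shift along segments in \cite{LW}.
\end{rem}

For crossed products, the theorem says that there can be no net flow into a clopen set.

\begin{cor}\label{flux}
Let a countable group $G$ act on a compact metrizable space $X$, and suppose that $C(X)\rtimes_rG$ has locally finite decomposition rank. Then
$$\mu(U\setminus gU)=\mu(gU\setminus U)$$
for every invariant Borel measure $\mu$ (possibly infinite), every clopen $U\subseteq X$ and every $g\in G$.
\end{cor}

\begin{proof}
Let $\mathbb E$ be the conditional expectation onto $C(X)$, and put $\tau(a)=\int\mathbb E(a)\,d\mu$. If $x$ has Fourier coefficients $x_h$, then $\mathbb E(xx^*)=\sum_h|x_h|^2$, and $\mathbb E(x^*x)$ is a sum of translates of the same functions. So $\tau(x^*x)=\tau(xx^*)$ by invariance, and $\tau$ is lower semicontinuous by Fatou's lemma. Let $u_g$ be the unitary implementing $g$, and put $v=1_Uu_g1_U+1_{X\setminus U}$. Then $1-vv^*$ and $1-v^*v$ are the characteristic functions of $U\setminus gU$ and $g^{-1}(gU\setminus U)$. Apply Theorem \ref{obs}.
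\end{proof}

\section{Real rank zero}\label{rr0 sec}

This section contains our first answer to Question \ref{q}.

\begin{thm}\label{ex1}
There is a separable unital $C^*$-algebra $A$ with exactly one non-trivial ideal $I$ and the following properties:
\begin{enumerate}
\item $I$ is a simple AF algebra and $A/I$ is the Bunce--Deddens algebra of type $2^\infty$;
\item $A$ has nuclear dimension one and real rank zero, is $\mathcal Z$-stable, and satisfies the UCT;
\item $A$ and $A/I$ have faithful tracial states and embed in simple AF algebras;
\item $A$ is strongly quasidiagonal, and all tracial states on its quotients are quasidiagonal;
\item $A$ does not have locally finite decomposition rank. In particular, its decomposition rank is infinite and it is not approximately subhomogeneous.
\end{enumerate}
\end{thm}

Informally, we take a shift along longer and longer segments, together with one infinite ray. We build both out of projections in a simple AF algebra with two extremal traces. The first trace sees only the segments, and the second also sees the ray. By simplicity, no quotient separates the ray from the segments.

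We start with a criterion that will be used again in Section \ref{z2 sec}.

\begin{lem}\label{sqd}
Let $A$ be a separable, unital, nuclear, quasidiagonal $C^*$-algebra satisfying the UCT. Suppose that $I$ is an essential ideal that is simple and non-elementary, and that $A/I$ has finite decomposition rank. Then $A$ is strongly quasidiagonal, and every tracial state on every quotient of $A$ is quasidiagonal.
\end{lem}

\begin{proof}
Every non-zero ideal contains $I$, so every proper quotient has finite decomposition rank. Such quotients are strongly quasidiagonal and have only quasidiagonal tracial states, as recalled in the introduction. It remains to consider faithful tracial states on $A$ and, since strong quasidiagonality can be tested on irreducible representations \cite{Ha}, faithful irreducible representations.

Faithful tracial states on separable nuclear UCT algebras are quasidiagonal \cite[Theorem A]{TWW}. The image of a faithful irreducible representation contains no non-zero compact operator, as otherwise $A$ would have an elementary ideal, necessarily equal to $I$. A faithful representation of a quasidiagonal algebra with this property is quasidiagonal, by Voiculescu's theorem \cite[Theorem 7.2.5]{BO}.
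\end{proof}

Now for the construction. Let $D$ be the unital simple AF algebra with $K_0(D)=\Q^2$ and $[1]=(1,1)$, where a non-zero element is positive when both coordinates are strictly positive \cite{Ef}. Let $\tau_1,\tau_2$ be the tracial states given by the two coordinates. For $k\geq1$ put $n(k)=\lceil\log_2k\rceil$. Projections in an AF algebra are compared by their $K_0$-classes, so there are decreasing sequences of projections $(e_k)_{k\geq1}$ and $(f_k)_{k\geq1}$ in $D$ with $e_1+f_1=1$ and
$$
[f_k]=4^{-n(k)}\big(\tfrac12,\tfrac14\big),\qquad[e_k]=[f_k]+\big(0,\tfrac12\big).
$$
For the same reason there are partial isometries $w_k\in D$ with
$$
w_k^*w_k=e_k-e_{k+1},\qquad w_kw_k^*=f_k-f_{k+1}.
$$
Note that $w_k=0$ unless $k$ is a power of two.

Let $(\eps_{kl})_{k,l\geq1}$ be matrix units for $\K$. In the multiplier algebra $M(D\otimes\K)$, define the strictly convergent sums
\begin{align*}
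p&=\sum_k(e_k+f_k)\otimes\eps_{kk},\\
v&=\sum_k\big(e_{k+1}\otimes\eps_{k+1,k}+f_{k+1}\otimes\eps_{k,k+1}+w_k\otimes\eps_{kk}\big).
\end{align*}
Thus $v$ moves the $e$-part outwards and the $f$-part inwards, and turns some of the former into the latter at each power of two. The summands of $v$ have mutually orthogonal initial projections and mutually orthogonal final projections. Adding these up gives
\begin{equation}\label{defects}
p-v^*v=f_1\otimes\eps_{11},\qquad p-vv^*=e_1\otimes\eps_{11}.
\end{equation}
Let $\Z_2$ be the $2$-adic integers. For $\theta\in C(\Z_2)$ put
$$
M_\theta=\sum_k\big(\theta(k)e_k+\theta(1-k)f_k\big)\otimes\eps_{kk}.
$$
Finally let $I=p(D\otimes\K)p$, and let $A\subseteq M(I)$ be the $C^*$-algebra generated by $I$, $v$ and the elements $M_\theta$. Its unit is $p$. The ideal $I$ is essential, simple and AF. It is non-elementary because it has $D$ as a corner.

\begin{lem}\label{bd}
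The quotient $A/I$ is isomorphic to the Bunce--Deddens algebra $B=C(\Z_2)\rtimes\Z$, with $v$ mapping to the canonical unitary $u$ and $M_\theta$ to $\theta$.
\end{lem}

\begin{proof}
The map $\theta\mapsto M_\theta$ is a unital $*$-homomorphism, and $v$ is unitary modulo $I$ by \eqref{defects}. A direct computation gives
$$
vM_\theta-M_{\theta(\cdot-1)}v=\sum_k\big(\theta(k)-\theta(-k)\big)w_k\otimes\eps_{kk}.
$$
If $\theta$ is locally constant this sum is finite, because $\pm2^n\to0$ in $\Z_2$. So the left side lies in $I$ for all $\theta$. Hence $A/I$ is a quotient of the simple algebra $B$, and it is non-zero as $p\notin I$.
\end{proof}

The next proof follows the pattern of \cite[Section 8]{WZ}: we cut the shift in two different places.

\begin{lem}\label{dim1}
The nuclear dimension of $A$ is at most one.
\end{lem}

\begin{proof}
Let $N$ be a large power of two, and put $j_0=0$ and $j_1=N/2$. Choose $N$-periodic functions $\theta_0,\theta_1:\Z\to[0,1]$ such that
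$$
\theta_0^2+\theta_1^2=1,\qquad\theta_i(1-k)=\theta_i(k),\qquad\sup_k|\theta_i(k+1)-\theta_i(k)|=O(1/N),
$$
and $\theta_i(k)=0$ for $|k-j_i|\leq N/8$. Suitable piecewise trigonometric functions of the distance from $k-\frac12$ to $N\Z$ will do. Regard $\theta_i$ as an element of $C(\Z_2)$, and put
$$h_i=M_{\theta_i}=\sum_k\theta_i(k)(e_k+f_k)\otimes\eps_{kk}.$$
As $N\to\infty$, the $h_i$ asymptotically commute with $v$, with every $M_\theta$, and with finite matrices in $I$. Hence $h_0ah_0+h_1ah_1\to a$ for all $a\in A$.

Let $B_i\subseteq B$ be generated by $C(\Z_2)$ and $u_i=u(1-1_{j_i+N\Z_2})$. Then $B_i\cong M_N(C(\Z_2))$, which is AF. The preimage $A_i\subseteq A$ of $B_i$ is an extension of an AF algebra by an AF algebra, so it is AF \cite{Br}. For $0\leq l\leq N/8$ we have $u^l\theta_i=u_i^l\theta_i$, so $\theta_iu^{\pm l}\theta_i\in B_i$. Therefore, given a finite subset $\mathcal F$ of the $*$-algebra generated by $I$, $v$ and the $M_\theta$, we have $h_i\mathcal Fh_i\subseteq A_i$ for large $N$.

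Choose finite dimensional subalgebras $F_i\subseteq A_i$ nearly containing $h_i\mathcal Fh_i$. Extend the identity on $F_i$ to a c.p.c.\ map $\mathbb E_i:A\to F_i$ by Arveson's theorem. Then
$$\psi(a)=\big(\mathbb E_0(h_0ah_0),\mathbb E_1(h_1ah_1)\big),\qquad\phi(x_0,x_1)=x_0+x_1$$
is a two-coloured approximation for $\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex1}]
Part (1) is Lemma \ref{bd}. As $I$ is essential and both $I$ and $A/I$ are simple, $I$ is the only non-trivial ideal.

View elements of $A$ as matrices $(a_{kl})$ over $D$. For $j=1,2$ and $a\geq0$, put $\widehat\tau_j(a)=\sum_k\tau_j(a_{kk})$. This is a supremum of positive functionals, and
$$\widehat\tau_j(x^*x)=\sum_{k,l}\tau_j(x_{kl}^*x_{kl})=\widehat\tau_j(xx^*).$$
So $\widehat\tau_j$ is an extended trace, and it is faithful because $\tau_j$ is. By \eqref{defects},
$$
\widehat\tau_2(p-v^*v)=\tfrac14\neq\tfrac34=\widehat\tau_2(p-vv^*).
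$$
Theorem \ref{obs} now gives (5).

In particular $A$ is not AF, so its nuclear dimension is exactly one by Lemma \ref{dim1}. Both $I$ and $B$ are nuclear, $\mathcal Z$-stable, of real rank zero, and satisfy the UCT. Nuclearity and the UCT pass to the extension, and so does $\mathcal Z$-stability \cite[Theorem 4.3]{TW}. Real rank zero passes to it because $K_1(I)=0$ \cite[Theorem 3.14 and Proposition 3.15]{BP}. This proves (2).

The other trace is bounded:
$$
\widehat\tau_1(p)=\sum_k4^{-n(k)}=1+\sum_{n\geq1}2^{n-1}4^{-n}=\tfrac32.
$$
So $A$ has a faithful tracial state, as does $B$. A separable nuclear UCT algebra with a faithful tracial state is quasidiagonal \cite{TWW}, and embeds in a simple AF algebra \cite[Theorem A]{Sch}. This gives (3). Part (4) follows from Lemma \ref{sqd}, as $B$ is an A$\T$ algebra and so has decomposition rank at most one.
\end{proof}

\section{AF ideals and $K$-theory}\label{k sec}

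We now show that Theorem \ref{obs} is sharp on a class of algebras containing the example above. Recall that an A$\T$ algebra is an inductive limit of algebras $C(\T)\otimes F$ with $F$ finite dimensional.

\begin{thm}\label{conv}
Let $A$ be a separable unital $C^*$-algebra with a simple AF ideal $I$ such that $B=A/I$ is an A$\T$ algebra of real rank zero. Let $\partial:K_1(B)\to K_0(I)$ be the index map. The following are equivalent:
\begin{enumerate}
\item $A$ has decomposition rank at most five;
\item $A$ has finite decomposition rank;
\item $\tau_*\circ\partial=0$ for every densely finite extended trace $\tau$ on $I$.
\end{enumerate}
\end{thm}

This lies between two classical results. Lin and Rørdam \cite{LR} proved that an extension of one real rank zero A$\T$ algebra by another is A$\T$ of real rank zero exactly when both boundary maps in $K$-theory vanish. In our setting that means $\partial=0$. On the other side, $A$ is quasidiagonal exactly when the image of $\partial$ contains no non-zero positive element, by work of Spielberg \cite{Sp}; see also \cite{BD}. In Theorem \ref{ex1} the image of $\partial$ is generated by $(0,\frac12)$. No multiple of this is strictly positive, but the second trace detects it.

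As (1) trivially implies (2), there are two implications to prove. Fix an increasing approximate unit of projections $(r_n)$ for $I$, and let $\pi:A\to B$ be the quotient map.

\begin{proof}[Proof of Theorem \ref{conv}, (2) implies (3)]
Matrix algebras over $A$ also have finite decomposition rank, so it is enough to consider the class of a unitary $u\in B$. Lift it to a contraction $x\in A$. For large $n$ the element $x(1-r_n)$ is bounded below on the range of $1-r_n$. Its polar part is then a partial isometry $v\in A$ lifting $u$, and $\partial[u]=[1-v^*v]-[1-vv^*]$. The formula $a\mapsto\sup_n\tau(r_nar_n)$ extends $\tau$ to an extended trace on $A$. Theorem \ref{obs} gives $\tau_*\partial[u]=0$.
\end{proof}

For the converse, we push the extension forward so as to kill the index, and then return to $I$ at the cost of doubling the number of colours. If $I$ is elementary, (3) says that $\partial=0$ and \cite{LR} applies directly. So assume that $I$ is non-elementary.

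We use the basic theory of simple dimension groups \cite{Ef}. Let $S$ be the state space of $K_0(I)$ with respect to some order unit. Up to scaling, its points are the non-zero densely finite extended traces on $I$. Write $\widehat x\in\mathrm{Aff}(S)$ for the function defined by $x\in K_0(I)$. A non-zero $x$ is positive exactly when $\widehat x$ is strictly positive. The group $H=\{\widehat x\mid x\in K_0(I)\}$ is dense in $\mathrm{Aff}(S)$, and with the strict order it is again a simple dimension group.

Hence there are a simple AF algebra $J$ with $K_0(J)=H$ and an embedding $\rho:I\to J$ inducing $x\mapsto\widehat x$. Passing to a hereditary subalgebra of $J$, we may assume that $(\rho(r_n))$ is an approximate unit. The following lemma supplies approximate left inverses for $\rho$. Its linear weights are a familiar device from two-coloured classification \cite{BBSTWW}.

\begin{lem}\label{two}
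Let $F\subseteq I$ and $G\subseteq J$ be finite dimensional subalgebras with $\rho(F)\subseteq G$ and $\rho(1_F)=1_G$. For each integer $m\geq1$ there are c.p.c.\ order zero maps $\kappa_0,\kappa_1:G\to I$ such that $\kappa=\kappa_0+\kappa_1$ is contractive and $\|\kappa\rho(a)-a\|\leq\|a\|/m$ for all $a\in F$.
\end{lem}

\begin{proof}
Pick minimal projections $p_k$ and $q_l$, one in each simple summand of $F$ and $G$ respectively. Write $[\rho(p_k)]=\sum_ln_{kl}[q_l]$ in $K_0(G)$. By density there are $y_l\in K_0(I)$ with
$$m\widehat y_l<[q_l]<(m+1)\widehat y_l$$
pointwise on $S$. The $y_l$ are positive. Put $s_k=\sum_ln_{kl}y_l$ and $d_k=[p_k]-ms_k$, so that $0<d_k<s_k$ in $K_0(I)$.

Split $p_k$ into $2m+1$ orthogonal projections whose classes are $d_k,s_k-d_k,d_k,\dots,s_k-d_k,d_k$, in that order. Spreading these out with matrix units for $F$ gives orthogonal projections $P_0,\dots,P_{2m}\in I$ that commute with $F$ and sum to $1_F$. The projections $Q_j=P_{j-1}+P_j$, for $1\leq j\leq2m$, satisfy $[Q_jp_k]=s_k$ for all $k$.

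Unital homomorphisms from finite dimensional algebras to unital AF algebras are classified up to unitary equivalence by $K_0$. So there are unital $*$-homomorphisms $\pi_j:G\to Q_jIQ_j$ with $[\pi_j(q_l)]=y_l$ and $\pi_j\rho(a)=Q_ja$ for $a\in F$. Define
$$
\kappa_0=\sum_{j=1}^m\frac jm\,\pi_{2j},\qquad\kappa_1=\sum_{j=1}^m\Big(1-\frac jm\Big)\pi_{2j-1}.
$$
Within each sum the ranges are orthogonal, so these maps are c.p.c.\ of order zero. For $a\in F$ we have $\kappa\rho(a)=ca$, where
$$c=1_F-\tfrac1m(P_0+P_2+\cdots+P_{2m-2}).$$
In particular $\kappa(1_G)=c\leq1$, and both claims follow.
\end{proof}

We will use projectivity of cones over finite dimensional algebras \cite{Lo}, which has three standard consequences for c.p.c.\ maps with a fixed finite dimensional domain (see \cite{KW,WZ0}). Order zero maps lift from quotients. A map that is sufficiently close to preserving orthogonality is close to an order zero map. An order zero map into the closure of an increasing union of subalgebras is close to one with values in one of them.

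\begin{proof}[Proof of Theorem \ref{conv}, (3) implies (1)]
Extend $\rho$ to $\overline\rho:M(I)\to M(J)$, and let $A$ act on $I$ by multipliers. Put
$$
A'=\{(j+\overline\rho(a),\pi(a))\mid j\in J,\ a\in A\}\subseteq M(J)\oplus B.
$$
This is an extension of $B$ by $J$. The formula $a\mapsto(\overline\rho(a),\pi(a))$ extends $\rho$ to a unital $*$-homomorphism $A\to A'$, which we also call $\rho$. The index map of $A'$ is $\rho_*\partial$, which is zero by (3), and $K_1(J)=0$. By \cite{LR}, $A'$ is an A$\T$ algebra. Thus both $A'$ and $B$ have decomposition rank at most one.

Let $\mathcal F\ni1$ be a finite set of contractions in $A$, and let $\eps>0$. Choose two-coloured approximations $(E_1,\psi_1,\phi_1)$ for $\rho(\mathcal F)\subseteq A'$ and $(E_2,\psi_2,\phi_2)$ for $\pi(\mathcal F)\subseteq B$, to within $\eps$, with $\phi_1$ and $\phi_2$ contractive. Then $\|\phi_i(1)-1\|<\eps$. Lift $\phi_2$ to $\widetilde\phi_2:E_2\to A$, c.p.c.\ of order zero on each colour.

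The convex hull of the elements $(r_n,\rho(r_n))$ contains an approximate unit for $I\oplus J$ that is quasicentral in $A\oplus A'$. Let $(g,\rho(g))$ be a member of it that is far enough out for the estimates below, and choose $r=r_n$ with $rg=g$. For $a\in A$ write
$$a_I=g^{1/2}ag^{1/2},\qquad a_B=(1-g)^{1/2}a(1-g)^{1/2}.$$
We may assume that $\|a_I+a_B-a\|<\eps$ for $a\in\mathcal F$. We may also assume that the maps
\begin{equation}\label{cutdown}
z\mapsto\rho(g)^{1/2}\phi_1(z)\rho(g)^{1/2},\qquad z\mapsto(1-g)^{1/2}\widetilde\phi_2(z)(1-g)^{1/2}
\end{equation}
are as close to order zero on each colour as we wish.

Choose a unital finite dimensional subalgebra $F\subseteq rIr$ containing a contraction within $\eps$ of each $a_I$, $a\in\mathcal F$. The maps in \eqref{cutdown} are then within $\eps$ of maps $\theta_1:E_1\to G$ and $\theta_2:E_2\to A$ that are c.p.c.\ of order zero on each colour, where $G$ is a finite dimensional subalgebra of $\rho(r)J\rho(r)$ containing $\rho(F)$. Since $\|x_B\|\to\|\pi(x)\|$ along the approximate unit, we have for $a\in\mathcal F$ that
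\begin{align*}
\|\theta_1\psi_1\rho(a)-\rho(a_I)\|&<2\eps,&\|\theta_1(1)-\rho(g)\|&<2\eps,\\
\|\theta_2\psi_2\pi(a)-a_B\|&<2\eps,&\|\theta_2(1)-(1-g)\|&<2\eps.
\end{align*}

Apply Lemma \ref{two} to $F$ and $G$ with $m>1/\eps$. Define $\psi:A\to E_1\oplus E_1\oplus E_2$ and $\phi:E_1\oplus E_1\oplus E_2\to A$ by
$$
\psi=(\psi_1\rho,\psi_1\rho,\psi_2\pi),\qquad\phi(z_0,z_1,z_2)=\kappa_0\theta_1(z_0)+\kappa_1\theta_1(z_1)+\theta_2(z_2).
$$
Then $\psi$ is c.p.c., and $\phi$ is c.p.c.\ of order zero on each of six colours. Comparing $a_I$ with a nearby contraction in $F$ gives $\|\kappa\theta_1\psi_1\rho(a)-a_I\|<5\eps$ for $a\in\mathcal F$, and likewise $\|\kappa\theta_1(1)-g\|<5\eps$. Hence $\|\phi\psi(a)-a\|<8\eps$ and $\|\phi(1)-1\|<7\eps$. Dividing $\phi$ by $1+7\eps$ makes it contractive, and the resulting error on $\mathcal F$ is less than $15\eps$.
\end{proof}

\section{Two dimensional subshifts}\label{z2 sec}

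The algebra in Section \ref{rr0 sec} was built to order. Here we find the same phenomenon in a crossed product.

\begin{thm}\label{ex2}
There is a closed shift-invariant set $X\subseteq\{0,1\}^{\Z^2}$ such that $A=C(X)\rtimes\Z^2$ has the following properties:
\begin{enumerate}
\item $A$ has finite nuclear dimension;
\item $A$ is strongly quasidiagonal, and all tracial states on its quotients are quasidiagonal;
\item $A$ does not have locally finite decomposition rank.
\end{enumerate}
\end{thm}

As in \cite[Section 3]{LW}, we cut $\Z^2$ into two halves. A straight cut will not do, since compressing a translation to a half-plane gives a proper isometry. We therefore decorate the boundary at every scale. The decorations are plentiful enough to make $X$ a limit of periodic orbits, but sparse enough that the flow across the boundary can still be measured.

Let $Y=\{0,1\}^{\Z^2}$, with the action $(t\cdot x)(z)=x(z-t)$. Call $z$ an \emph{edge site} of $x$ if $x(z)\neq x(z')$ for one of the four neighbours $z'$ of $z$. Fix a $w\times w$ pattern $W$ in which every $6\times6$ pattern occurs. For $m\geq w+2$ define $\sigma_m:Y\to Y$ as follows. On the block $mz+[0,m)^2$, the configuration $\sigma_m(x)$ has the constant value $x(z)$, except that when $z$ is an edge site of $x$, the square $mz+[1,w]^2$ is overwritten by $W$. The outermost sites of a block are never overwritten. Put
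$$
m_n=2^n(w+2),\qquad L_n=m_1\cdots m_n,\qquad\Sigma_n=\sigma_{m_1}\circ\cdots\circ\sigma_{m_n}.
$$
The map $\Sigma_n$ is continuous and fixes the two constant configurations. It satisfies $\Sigma_n(t\cdot y)=(L_nt)\cdot\Sigma_n(y)$ and $\Sigma_n(y)(L_nz)=y(z)$. By induction on $n$,
\begin{equation}\label{local}
\text{the restriction of $\Sigma_n(y)$ to $L_nz+[0,L_n)^2$ depends only on $y|_{z+[-2,2]^2}$.}
\end{equation}
Indeed, the $2$-neighbourhood of an $m_n$-block lies in that block and the eight around it, and the values of $\sigma_{m_n}(y)$ on those nine blocks are determined by $y|_{z+[-2,2]^2}$.

Let $X_n$ be the union of all translates of $\Sigma_n(Y)$. There are only finitely many distinct translates, so the $X_n$ form a decreasing sequence of compact invariant sets. Define $X=\bigcap_nX_n$, and let $\Omega\subseteq X$ be the set of non-constant configurations. Each $X_n$ contains a point for which $0$ is an edge site, so $\Omega$ is non-empty by compactness.

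\begin{lem}\label{ideal}
The ideal $I=C_0(\Omega)\rtimes\Z^2$ of $A$ is essential, simple and non-elementary, and $A/I\cong C(\T^2)\oplus C(\T^2)$.
\end{lem}

\begin{proof}
We claim that every $L_n\times L_n$ pattern occurring in $X_n$ occurs in every $x\in\Omega$. Such a pattern lies in a $2\times2$ array of $L_n$-blocks of some $\Sigma_n(y)$, so by \eqref{local} it is determined by a $6\times6$ pattern of $y$. On the other hand, $x$ is a translate of $\Sigma_n(\sigma_{m_{n+1}}(y'))$ for some non-constant $y'$. As $y'$ has an edge site, $\sigma_{m_{n+1}}(y')$ contains $W$, and hence every $6\times6$ pattern. The claim follows.

Thus every orbit in $\Omega$ is dense in $X$. The action on $\Omega$ is also free. To see this, let $t\neq0$ and take $n$ with $L_n>\|t\|_\infty$. If $y$ is the characteristic function of the origin, then $\Sigma_n(y)$ is non-zero and finitely supported, so it takes different values at some pair of sites $z,z+t$. By the claim, so does every $x\in\Omega$.

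Since the action on $\Omega$ is free and minimal, $I$ is simple \cite{AS}. It is essential because $\Omega$ is dense in $X$. The quotient is the crossed product of the two fixed points.

By the claim, each $x\in\Omega$ contains arbitrarily large constant squares of both values, so it has infinitely many edge sites. By freeness, the compact open set $K=\{x\in X\mid0\text{ is an edge site of }x\}$ is infinite. The corner $1_KI1_K$ is then unital and infinite dimensional, so $I$ is not elementary.
\end{proof}

Quasidiagonality comes from approximation by finite orbits, as in \cite{KN}.

\begin{lem}\label{qd}
The algebra $A$ is quasidiagonal.
\end{lem}

\begin{proof}
Periodic points are dense in $Y$, and hence in each $X_n$. The crossed product of a finite orbit is subhomogeneous, and the canonical conditional expectation is faithful. So $A_n=C(X_n)\rtimes\Z^2$ is residually finite dimensional.

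Let $q_n:A_1\to A_n$ and $q:A_1\to A$ be the restriction maps. The kernel of $q$ is the closure of the increasing union of the kernels of the $q_n$, so $\|q_n(a)\|\to\|q(a)\|$ for all $a\in A_1$. As $A$ is nuclear, the Choi--Effros theorem gives a unital completely positive section $s$ of $q$. The maps $q_ns:A\to A_n$ are asymptotically multiplicative and asymptotically isometric. Composing them with suitable finite dimensional representations of $A_n$ proves the lemma.
\end{proof}

\begin{lem}\label{measure}
Let $U=\{x\in X\mid x(0)=1\}$ and $g=(1,0)$. There is an invariant Radon measure $\mu$ on $\Omega$ such that $\mu(gU\setminus U)$ and $\mu(U\setminus gU)$ are finite and differ by one.
\end{lem}

\begin{proof}
For a configuration $x$ fixed by $(0,P)$, let $\ell(x,P)$ be the number of pairs of neighbouring sites at which $x$ differs, counted modulo translation by $(0,P)$. Each such pair gives $m$ pairs for $\sigma_m(x)$, along the common side of two blocks. There are at most $2\ell(x,P)$ edge sites modulo translation, and each gives at most $4w^2$ further pairs inside its block. Therefore
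$$
\ell(\sigma_m(x),mP)\leq(m+8w^2)\,\ell(x,P).
$$
Let $y$ be the characteristic function of the half-plane $\{z_1\geq0\}$, so $\ell(y,1)=1$, and put $x_n=\Sigma_n(y)$. Then $x_n$ is fixed by $(0,L_n)$, and
$$
\ell(x_n,L_n)\leq CL_n,\qquad\text{where }C=\prod_{j\geq1}\Big(1+\frac{8w^2}{m_j}\Big)<\infty.
$$

Let $Y^\circ$ be the locally compact space of non-constant configurations, and define invariant measures on it by
$$
\mu_n=\frac1{L_n}\sum_{t\in\Z\times\{0,\dots,L_n-1\}}\delta_{t\cdot x_n}.
$$
The set of configurations having an edge site at $0$ is compact and open, its translates cover $Y^\circ$, and its $\mu_n$-measure is at most $2C$. So a subsequence of $(\mu_n)$ converges on every compact open set to an invariant Radon measure $\mu$. A compact open set that misses $X$ misses $X_n$ for large $n$, so $\mu$ is concentrated on $\Omega$.

By \eqref{local}, each row of $x_n$ is eventually $0$ to the left and eventually $1$ to the right. So the word $01$ occurs in it exactly once more than the word $10$. Averaging over the rows gives
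$$
\mu_n\{x\mid x(0)=0,\ x(g)=1\}-\mu_n\{x\mid x(0)=1,\ x(g)=0\}=1.
$$
Both sets are compact and open in $Y^\circ$, so the same identity holds for $\mu$. Their intersections with $X$ are $gU\setminus U$ and $U\setminus gU$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex2}]
Hirshberg and Wu \cite{HW} proved that every action of a finitely generated virtually nilpotent group on a finite dimensional compact metrizable space has a crossed product of finite nuclear dimension. This gives (1). The algebra $A$ is nuclear and satisfies the UCT, being a crossed product of a commutative algebra by $\Z^2$. So (2) follows from Lemmas \ref{sqd}, \ref{ideal} and \ref{qd}. For (3), extend the measure of Lemma \ref{measure} by zero on the two fixed points, and apply Corollary \ref{flux}.
\end{proof}

\begin{rem}
Any $x\in\Omega$ has dense orbit in $X$. So $A$ is isomorphic to the subalgebra of the uniform Roe algebra of $\Z^2$ generated by the translations and the characteristic function of the single set $x^{-1}(1)$. Thus the equivalence of strong quasidiagonality and finite decomposition rank in \cite{LW} does not extend to subalgebras of uniform Roe algebras.
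\end{rem}

The conclusion of Theorem \ref{obs} also holds in any unital algebra of stable rank one: approximate $v$ by invertible contractions and use Lemma \ref{cut}(1). Our obstruction therefore says nothing about such algebras, and we leave the following open.

\begin{question}
Does Question \ref{q} have a positive answer if one also assumes that all matrix algebras over $A$ satisfy the conclusion of Theorem \ref{obs}? In particular, does it have a positive answer when $A$ has stable rank one?
\end{question}

\end{document}
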